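\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[fleqn]{amsmath}
\usepackage{amssymb,amsthm,enumerate}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Postulate}[Theorem]{Postulate}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Fock}{\mathfrak{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title{\bf The paradox of measurements on photons persists when the photon is not destroyed}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cabbolet and Caudano have argued that orthodox quantum mechanics cannot assign a measured value to a photon that is destroyed in the measurement. For the free electromagnetic field, we prove that the conclusion extends to every measurement carried out in a bounded region of spacetime, including non-demolition measurements. We also determine how closely the orthodox postulates can be approached in a region of radius $R$, on a $d$-dimensional space of one-photon states of mean energy at most $E$. The least failure probability decays as $e^{-2\pi ER/\hbar c}$ for $d=2$, but only as $e^{-\pi ER/\hbar c}$ for every $d\geq3$. Both exponents are exact.
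\end{abstract}

\section{Introduction}

In orthodox quantum mechanics (OQM), a system owes its properties to being in an eigenstate, and a measurement is supposed to put it in one. Cabbolet and Caudano \cite{CC} observed that this account breaks down when a photon, prepared in a superposition, is absorbed by a detector: there is no eigenstate beforehand and no photon afterwards. Their argument uses the destruction in an essential way, and they allow that non-demolition measurements might one day make the paradox obsolete.

The purpose of this paper is to replace the hypothesis of destruction by a much weaker one: that the measurement sends no signal to the spacelike complement of some bounded region. In Sect.~\ref{sect:paradox} we show that no such measurement obeys the projection postulate, whatever happens inside the apparatus. In Sect.~\ref{sect:size} we find the exact exponential order of the least possible violation of the orthodox postulates. This order turns out to be different for two states than for three or more. Sect.~\ref{sect:discussion} returns to the ways out considered in \cite{CC}, and compares our results with the known restrictions on local measurements. We put $\hbar=c=1$.

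\section{Extension of the paradox}\label{sect:paradox}

\subsection{Postulates}

Let $\Fock$ be the Fock space of the free electromagnetic field, $\Omega$ the vacuum, $\h\subset\Fock$ the one-photon space, and $H$ the energy operator on $\h$. Inner products are antilinear in the first argument. We write $W(h)=\exp i(a^\dagger(h)+a(h))$, and we let $P_\Lambda$ project onto the space $\h_\Lambda\subset\h$ of wave packets with frequencies at most $\Lambda$. A vector of $\Fock$ is \emph{finite} if it has no components beyond some photon number. It is \emph{band-limited} if it is finite and all its photons lie in some $\h_\Lambda$.

To speak of `the photon', we choose a closed subspace $\m\subseteq\h$ of modes and call it the system. Then $\Fock=\Fock(\m)\otimes\Fock(\m^\perp)$, and the state of the system is the reduced state on the first factor. One may take $\m=\h$, but a smaller choice allows the apparatus to emit any number of stray photons into other modes. A property of $n$ photons is represented by a self-adjoint operator $\hat X$ on the $n$-photon sector of $\Fock(\m)$. We state the two postulates at issue in \cite{CC} so that they cover mixed states and degenerate eigenvalues.

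\begin{Postulate}[Standard Property Postulate (SPP)]
The property $X$ has the value $x$ precisely when the state of the system is supported in the eigenspace of $\hat X$ for $x$. \hfill$\blacksquare$
\end{Postulate}

\begin{Postulate}[Projection Postulate (PP)]
A measurement of $X$ with outcome $x_j$ leaves the state of the system supported in the eigenspace for $x_j$. \hfill$\blacksquare$
\end{Postulate}

A general measurement is described by Kraus operators $A_{jk}$ on $\Fock$, taken in the interaction picture \cite{Kraus}. Outcome $j$ turns $\rho$ into the unnormalized state $\sum_kA_{jk}\rho A_{jk}^\dagger$. Its effect is $T_j=\sum_kA_{jk}^\dagger A_{jk}$, and $\sum_jT_j=1$.

Every bounded region lies in a double cone $O=\{|x^0|+|\vec x|<R\}$. Smearing the field strength with real test functions supported in $O$, and acting on $\Omega$, gives a real subspace of $\h$ whose closure we call $\K$. We define $\K'$ in the same way for the spacelike complement of $O$. The field observables of that complement are generated by the $W(h)$ with $h\in\K'$, so the absence of superluminal signals amounts to the following.

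\begin{Postulate}[Confinement]\label{post:conf}
A measurement carried out in $O$ satisfies $\sum_{j,k}A_{jk}^\dagger W(h)A_{jk}=W(h)$ for all $h\in\K'$. \hfill$\blacksquare$
\end{Postulate}

We call such a measurement \emph{confined}. We say that outcome $j$ \emph{leaves} a certain number of photons in $\m$, on input $\Psi$, if all vectors $A_{jk}\Psi$ lie in the corresponding closed subspace. This includes the case where they all vanish.

\begin{Theorem}\label{thm:exact}
Let $j$ be an outcome of a confined measurement.
\begin{enumerate}[(a)]
\item Suppose that $j$ leaves at most $N$ photons in $\m$ on one band-limited input $\Psi\neq0$, for some $N<\infty$. Then each $A_{jk}$ has the form $1\otimes A'_{jk}$. Suppose also that $j$ has positive probability, and that either $\m$ contains all photons of $\Psi$ or $\m$ lies in some $\h_\Lambda$. Then the state of the system has the same support after the outcome as before the measurement.
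\item Let $f,g\in\m$ be any two linearly independent wave packets. If $j$ leaves exactly one photon in $\m$ on both inputs, there are vectors $\chi_{jk}$ with $A_{jk}u=u\otimes\chi_{jk}$ for all $u\in\mathrm{span}\{f,g\}$. If $j$ leaves no photon in $\m$ on both inputs, it has probability zero on both.
\item Let $X$ be the helicity or a component of the total angular momentum, and let $f\in\h_\Lambda$ be a unit vector that is not an eigenvector of $X$. If $j$ has positive probability on input $f$, it does not leave the field as a whole in an eigenspace of its total $X$.
\end{enumerate}
\end{Theorem}

Under the SPP, the properties of a system depend only on the support of its state. So part (a) says that band-limited photons never acquire a property through a confined measurement. Part (b) treats arbitrary wave packets, at the price of a second input. Neither part assumes that the outcome probabilities follow the Born rule for $X$.

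\subsection{Proof of the theorem}

We use the following standard facts \cite{RS,Hislop}. The spaces $\K+i\K$ and $\K'+i\K'$ are dense in $\h$, and $\K$ consists exactly of the $h$ with $\mathrm{Im}\ip{h}{h'}=0$ for all $h'\in\K'$. Consequently the map $h_1+ih_2\mapsto h_1-ih_2$ defines closed antilinear operators $S$ on $\K+i\K$ and $F$ on $\K'+i\K'$, which are each other's adjoints:
\begin{equation}\label{eq:adj}
\ip{Fv}{f}=\ip{Sf}{v}\qquad(v\in\dom F,\ f\in\dom S).
\end{equation}

Call a bounded operator \emph{local} if it commutes with $W(h)$ for all $h\in\K'$. For such a $W$, Postulate~\ref{post:conf} gives
\[
\sum_{j,k}\|(WA_{jk}-A_{jk}W)\Psi\|^2=2\|\Psi\|^2-2\,\mathrm{Re}\ip{\Psi}{W^\dagger W\Psi}=0 .
\]
Hence a measurement is confined if and only if its Kraus operators are local.

For $v\in\dom F$ put $\phi(v)=a^\dagger(v)+a(Fv)$. This is a complex linear combination of the generators of two of the groups $W(sh)$, $h\in\K'$. Differentiating the commutation relation, we find for local $A$ and finite $\Xi,\Psi$ that
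\begin{equation}\label{eq:comm}
\ip{\Xi}{A\phi(v)\Psi}=\ip{\phi(v)^\dagger\Xi}{A\Psi}.
\end{equation}
Now $\phi(v)^\dagger$ changes the number of photons in $\m$ by at most one. So if $A\Psi$ has at most $N$ photons in $\m$, then $A\phi(v)\Psi$ has at most $N+1$.

\begin{Lemma}\label{lem:ann}
For every $u\in\h_\Lambda$ there are $v_n\in\dom F$ such that $\phi(v_n)\Psi\to a(u)\Psi$ for every finite $\Psi$ whose photons lie in $\h_\Lambda$.
\end{Lemma}

\begin{proof}
We first show that $\h_\Lambda\cap\dom S=\{0\}$. Let $f$ lie in this intersection, and let $v$ belong to the space $\K'$ of a larger concentric double cone. For small real $\tau$ we have $e^{i\tau H}v\in\K'$, so Eq.~\eqref{eq:adj} gives
\[
\ip{f}{e^{i\tau H}v}=\ip{v}{e^{-i\tau H}Sf}.
\]
The left side is entire in $\tau$ and bounded in the upper half-plane. The right side is analytic and bounded in the lower half-plane, and continuous up to the real axis. The two sides therefore agree throughout the lower half-plane, so the left side is constant by Liouville's theorem. The constant is zero by the Riemann--Lebesgue lemma. These $v$ span a dense subspace, so $f=0$.

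Now let $(y',y)\in\h\oplus\h_\Lambda$ be orthogonal, for the real part of the inner product, to all pairs $(v,P_\Lambda Fv)$. Then $v\mapsto\ip{Fv}{y}$ is bounded, so $y\in\dom S$. Thus $y=0$, and then $y'=0$. The pairs are therefore dense, and we can choose $v_n\to0$ with $P_\Lambda Fv_n\to u$. Finally, $\phi(v_n)\Psi=a^\dagger(v_n)\Psi+a(P_\Lambda Fv_n)\Psi$.
\end{proof}

\begin{Lemma}\label{lem:vac}
If $A$ is local and $A\Omega$ has at most $N$ photons in $\m$, then $A=1\otimes A'$.
\end{Lemma}

\begin{proof}
Let $\Omega_z=e^{a^\dagger(z)}\Omega$ and $G(z,w)=\ip{\Omega_z}{A\Omega_w}/\ip{\Omega_z}{\Omega_w}$. This function is antiholomorphic in $z$ and holomorphic in $w$. Its diagonal $G(z,z)$ is bounded by $\|A\|$ and determines $A$. Since $W(h)\Omega_z$ is a multiple of $\Omega_{z+ih}$, the function belonging to $W(h)^\dagger AW(h)$ is $G(z+ih,w+ih)$. Locality therefore gives $G(z,ih)=G(z-ih,0)$ for $h\in\K'$.

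Fix $u\in\m$. By hypothesis, $G(z+\zeta u,0)$ is a polynomial in $\bar\zeta$ of degree at most $N$, for every $z$. So the $(N+1)$-th $\bar\zeta$-derivative of $G(z+\zeta u,w)$ vanishes for $w\in i\K'$. By holomorphy it vanishes for $w\in\K'+i\K'$, and by continuity for all $w$. Consequently
\[
G(z+\zeta u,z+\zeta u)=\sum_{k=0}^N\sum_{l\geq0}c_{kl}\,\bar\zeta^k\zeta^l\qquad(\zeta\in\mathbb C).
\]
The $n$-th Fourier coefficient of this function on the circle $|\zeta|=r$ is $\sum_kc_{k,k+n}r^{2k+n}$. That is a polynomial in $r$, and it is bounded by $\|A\|$. Hence every $c_{kl}$ other than $c_{00}$ vanishes. (This is the Liouville theorem for polyanalytic functions \cite{Balk}.)

The diagonal of $G$ is thus invariant under translations by $\m$, which means that $A$ commutes with $W(u)$ for all $u\in\m$. These operators act irreducibly on $\Fock(\m)$, so $A=1\otimes A'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
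Let $A$ be one of the $A_{jk}$.

(a) By Lemma~\ref{lem:ann} and the remark after Eq.~\eqref{eq:comm}, $Aa(u)\Psi$ has at most $N+1$ photons in $\m$ for every $u\in\h_\Lambda$. If $n$ is the largest photon number in $\Psi$, there are $u_1,\dots,u_n\in\h_\Lambda$ such that $a(u_1)\cdots a(u_n)\Psi$ is a nonzero multiple of $\Omega$. By iteration, $A\Omega$ has at most $N+n$ photons in $\m$, and Lemma~\ref{lem:vac} gives $A=1\otimes A'$.

If $\m$ contains all photons of $\Psi$, then $A\Psi=\Psi\otimes A'\Omega$, and the state of the system is unchanged. Suppose instead that $\m\subseteq\h_\Lambda$ and $A\neq0$. For $\chi\in\Fock(\m)$, the vector $\Psi_\chi=(\langle\chi|\otimes1)\Psi$ is band-limited, and $(\langle\chi|\otimes1)A\Psi=A'\Psi_\chi$. The first assertion, applied with $\m=\h$, shows that a nonzero local operator annihilates no nonzero band-limited vector. So $A'\Psi_\chi=0$ if and only if $\Psi_\chi=0$. The reduced states before and after the measurement therefore have the same kernel.

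(b) Let $N\in\{0,1\}$ be the number of photons left in $\m$. Both claims follow if $A=1\otimes A'$, because then $Au=u\otimes A'\Omega$. We shall use
\begin{equation}\label{eq:two}
\phi(v)f=a^\dagger(v)f+\ip{Fv}{f}\,\Omega .
\end{equation}
If $f\notin\dom S$, there are $v_n\to0$ with $\ip{Fv_n}{f}=1$, so that $\phi(v_n)f\to\Omega$. Then $A\Omega$ has at most $N+1$ photons in $\m$, and Lemma~\ref{lem:vac} applies. The same holds for $g$, so we may assume $f,g\in\dom S$.

Let $Q_n$ project onto the states with $n$ photons in $\m$, and let $v_\m$ be the component of $v$ in $\m$. By Eqs.~\eqref{eq:adj}--\eqref{eq:two},
\[
Q_nA\bigl(a^\dagger(v)f+\ip{Sf}{v}\Omega\bigr)=
\begin{cases}a^\dagger(v_\m)Af&n=N+1,\\ 0&n>N+1.\end{cases}
\]
Both sides are continuous in $v$, so this holds for all $v\in\h$. Put $v=g$, and subtract the same identity with $f$ and $g$ interchanged. With $\kappa=\ip{Sf}{g}-\ip{Sg}{f}$, we get $\kappa Q_nA\Omega=0$ for $n>N+1$, and
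\[
\kappa\,Q_{N+1}A\Omega=a^\dagger(g)Af-a^\dagger(f)Ag .
\]
If $\kappa\neq0$, Lemma~\ref{lem:vac} applies again. If $\kappa=0$, let $f',g'\in\Fock(\m)$ be the components of $Af,Ag$ along any basis vector of $\Fock(\m^\perp)$, so that $a^\dagger(g)f'=a^\dagger(f)g'$. For $N=0$, linear independence forces $f'=g'=0$. For $N=1$ we have an identity between products of linear forms, and unique factorization gives $f'=\lambda f$ and $g'=\lambda g$ with a common $\lambda$.

(c) After enlarging $O$, we may assume that its centre lies on the axis of rotation. The total $X$ then generates rotations, or electric--magnetic duality rotations, which preserve $\K'$ and $\h_\Lambda$. Choose one of them, $U$, such that $g=Uf$ is independent of $f$. If $Af$ lies in an eigenspace, then $UAf=\lambda Af$ with $|\lambda|=1$. Thus $Af=\tilde Ag$, where $\tilde A=\bar\lambda UAU^\dagger$ is local. Eq.~\eqref{eq:comm} gives $A\phi(v)f=\tilde A\phi(v)g$, and Lemma~\ref{lem:ann} then gives $\ip{u}{f}A\Omega=\ip{u}{g}\tilde A\Omega$ for all $u\in\h_\Lambda$. Choosing $u$ orthogonal to $g$ but not to $f$, we get $A\Omega=0$. So $A=0$, by Lemma~\ref{lem:vac} with $\m=\h$.
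\end{proof}

\begin{Example}\label{ex:pol}
Take the polarization measurement of \cite{CC}, with $\m$ containing the horizontal and vertical wave packets $f_H$ and $f_V$. Replace the polarizer and the detectors by any confined apparatus. The PP requires the outcome $+1$ to leave one horizontally polarized photon in $\m$, on both inputs $(f_H\pm f_V)/\sqrt2$. By part (b), this outcome would also leave both superpositions intact, so it never occurs on these inputs. The same goes for the outcome $-1$, which is absurd. For band-limited wave packets, part (a) gives the contradiction from one input.

The second input cannot be dropped in general. Choose $h_1,h_2\in\K$ orthonormal in $\h$. The fields $y_j=a^\dagger(h_j)+a(h_j)$ commute, and the operators $A_j=y_j/(y_1+iy_2)$ form a confined measurement. On the single input $(h_1+ih_2)/\sqrt2$, outcome $j$ leaves exactly the one-photon state $h_j$. \hfill$\blacksquare$
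\end{Example}

\section{Quantification of the paradox}\label{sect:size}

Let $V=V_1\oplus\dots\oplus V_m\subset\h$ have finite dimension $d$, where $m\geq2$ and the $V_j\neq\{0\}$ belong to different eigenvalues of $\hat X$. Let $P_j$ project $\Fock$ onto $V_j$. For a measurement with outcomes $1,\dots,m$ we define, with maxima over unit vectors,
\begin{equation}
\varepsilon=\max_j\max_{f\in V_j}\bigl(1-\ip{f}{T_jf}\bigr),\qquad
\delta=\max_{f\in V}\Bigl(1-\sum_{j,k}\|P_jA_{jk}f\|^2\Bigr).
\end{equation}
The first is the probability of misreading an eigenstate, which the Born rule requires to be zero. The second is the probability that the field is not found afterwards in the space $V_j$ named by the outcome, which the PP in L\"uders' form requires to be zero. The destructive measurements of \cite{CC} have $\delta=1$. An extra outcome such as `no click' can be merged with another one without increasing $\varepsilon$ or $\delta$.

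\begin{Theorem}\label{thm:rate}
Call $V$ admissible if all its unit vectors have mean energy at most $E$. Put $t=1+\pi ER$, and consider measurements confined to a double cone of radius $R$.
\begin{enumerate}[(a)]
\item If $V$ is admissible and $d=2$, then $\varepsilon$ and $\delta$ are both at least $e^{-2t-1}/(256\,t^2)$.
\item If $V$ is admissible and $d\geq3$, then $\varepsilon\geq e^{-t}/(256\,t^2)$.
\item For any prescribed dimensions of the $V_j$ and all large $ER$, there are an admissible $V$ and a measurement with
\[
\max(\varepsilon,\delta)\leq
\begin{cases}
\exp\bigl(-2\pi ER+O(\sqrt{ER})\bigr)&d=2,\\
\exp\bigl(-\pi ER+O(\sqrt{ER})\bigr)&d\geq3.
\end{cases}
\]
The implied constants depend only on $d$. For $d=2$, the measured property can be taken to be the helicity.
\end{enumerate}
\end{Theorem}

So, if $\Gamma_d$ is the infimum of $\max(\varepsilon,\delta)$ over all properties, all admissible $V$ of dimension $d$ and all confined measurements, then
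\begin{equation}
\lim_{ER\to\infty}\frac{-\ln\Gamma_d}{ER}=\begin{cases}2\pi&d=2,\\ \pi&d\geq3.\end{cases}
\end{equation}

\subsection{The modular energy of a photon}

We choose units with $R=1$. Let $C$ be the generator of special conformal transformations in the time direction, and put $L=(H+C)/2$ and $B=(H-C)/2$. We need two published results.
\begin{enumerate}[(i)]
\item The modular structure of a double cone is geometric \cite{HL,Hislop,BGL}. With $K=2\pi B$, one has $S=Je^{-K/2}$ and $F=Je^{K/2}$, where the antiunitary involution $J$ satisfies $JHJ=C$.
\item The operators $L$, $B$ and the dilation generator $D$ represent $\mathfrak{sl}(2,\mathbb R)$. The subspace of $\h$ with given helicity, angular momentum $\ell\geq1$ and magnetic quantum number is irreducible, with lowest weight $\ell+1$ \cite{LMPR,MR}.
\end{enumerate}
On such a subspace, $L^2-B^2-D^2=\ell(\ell+1)$. Its standard realization on $L^2(\mathbb R,ds)$ is
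\begin{equation}\label{eq:model}
B=-i\partial_s,\qquad L=\tfrac12\bigl(e^s-\partial_se^{-s}\partial_s+\ell(\ell+1)e^{-s}\bigr).
\end{equation}

\begin{Lemma}\label{lem:low}
Let $P$ be the spectral projection of $K$ for $(-\infty,t]$. Then $\|Fv\|\leq e^{t/2}\|v\|$ on the range of $P$, and $\|Pf\|^2\geq1/t$ for every unit vector $f$ of mean energy at most $E$.
\end{Lemma}

\begin{proof}
The first claim follows from (i). By (ii) we have $B^2\leq L^2$, so $|B|\leq L$ by operator monotonicity of the square root. The positive part of $K$ therefore satisfies $K_+=\pi(|B|+B)\leq\pi H$. This holds on the domain of $L$, which is a core for $H$, and extends to the form domain of $H$. Markov's inequality now gives $\|(1-P)f\|^2\leq\pi E/t=1-1/t$.
\end{proof}

\subsection{Lower bound for two states}

We first show that for any orthonormal $f,g\in V$ there is a unit vector $h\in\K'$ with
\begin{equation}\label{eq:witness}
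|\ip{f}{W(h)g}|\geq e^{-t-1/2}/(8t).
\end{equation}
Put $v=Pf/\|Pf\|$. The vector $v+Fv$ lies in $\K'$ and has norm at most $2e^{t/2}$. Moreover $\ip{f}{v+Fv}=\|Pf\|+\ip{f}{Fv}$. Multiplying $f$ by $e^{i\theta}$ multiplies the last term by $e^{-2i\theta}$, so we may take that term to be nonnegative. The functional $\mathrm{Re}\ip{f}{\cdot}$ on the real Hilbert space $\K'$ then has norm at least $\nu=e^{-t/2}/(2\sqrt t)$. The same holds for $g$.

After a change of sign, the vectors representing these two functionals make an angle of at most $\pi/2$. Their unit bisector $h$ satisfies $|\ip{f}{h}\ip{h}{g}|\geq\nu^2/2$. Eq.~\eqref{eq:witness} now follows from the identity, valid for all $f,g\in\h$,
\begin{equation}\label{eq:weyl}
\ip{f}{W(h)g}=e^{-1/2}\bigl(\ip{f}{g}-\ip{f}{h}\ip{h}{g}\bigr).
\end{equation}

To bound $\varepsilon$, take $f\in V_1$, $g\in V_2$ and $W=W(h)$. The effects commute with $W$ and satisfy $T_j^2\leq T_j$. Therefore
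\[
|\ip{f}{Wg}|=|\ip{T_2f}{Wg}+\ip{f}{WT_1g}|\leq2\sqrt\varepsilon .
\]

To bound $\delta$, let $f,g$ instead be orthonormal eigenvectors of the compression of $T_1$ to $V$, and choose $W$ for this pair. Let $w_j=\mathrm{tr}(P_jW)$. On an input $\psi\in V$, let $p_j=\ip{\psi}{T_j\psi}$, and let $\rho_j$ be the normalized state after outcome $j$. Confinement gives $\ip{\psi}{W\psi}=\sum_jp_j\mathrm{tr}(\rho_jW)$. Since $P_j$ has rank one, $\|\rho_j-P_j\|_1\leq2\sqrt{1-\mathrm{tr}(\rho_jP_j)}$. By concavity of the square root,
\[
|\ip{\psi}{(W-w_1T_1-w_2T_2)\psi}|\leq2\sqrt\delta .
\]
By Eq.~\eqref{eq:weyl}, the compression of $W-w_1T_1-w_2T_2$ to $V$ is self-adjoint, so its norm is at most $2\sqrt\delta$. Its matrix element between $f$ and $g$ is $\ip{f}{Wg}$. Comparing both estimates with Eq.~\eqref{eq:witness} proves part (a). \hfill$\square$

\subsection{Lower bound for three or more states}

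Let $V_j$ have the least dimension, let $g\in V_j$ be a unit vector, and put $T=T_j$. Since $d\geq3$, the other summands contain two orthonormal eigenvectors. Let $V_0$ be their span. The compression of $T$ to $V_0$ has trace at most $2\varepsilon$. So $\|Tf\|\leq\sqrt{2\varepsilon}$ for every unit vector $f\in V_0$, while $\|(1-T)g\|\leq\sqrt\varepsilon$.

For such an $f$, to be chosen below, put $u=Pf/\|Pf\|$, $v=Pg/\|Pg\|$, and
\[
\Xi_1=\phi(v)f=a^\dagger(v)f+\beta\Omega,\qquad \Xi_2=\phi(u)g=a^\dagger(u)g+\alpha\Omega,
\]
where $\beta=\ip{Fv}{f}$ and $\alpha=\ip{Fu}{g}$. On vectors $\Xi$ with at most two photons, $\phi(u)^\dagger$ and $\phi(v)^\dagger$ have norm at most $\sqrt2+\sqrt3\,e^{t/2}$. Put $\eta=4e^{t/2}\sqrt\varepsilon$. Since $t\geq1$, Eq.~\eqref{eq:comm} gives for these $\Xi$
\begin{equation}\label{eq:small}
|\ip{\Xi}{T\Xi_1}|\leq\eta\|\Xi\|,\qquad|\ip{\Xi}{(1-T)\Xi_2}|\leq\eta\|\Xi\|.
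\end{equation}
Take $\Xi=\Xi_2$ in the first inequality and $\Xi=\Xi_1$ in the second. As $\ip{g}{f}=0$, we obtain
\begin{equation}\label{eq:overlap}
\bigl|\,\|Pf\|\,\|Pg\|+\bar\alpha\beta\,\bigr|=|\ip{\Xi_2}{\Xi_1}|\leq\eta\bigl(\|\Xi_1\|+\|\Xi_2\|\bigr).
\end{equation}

Part (b) is the statement $\eta\geq1/(4t)$, so we may assume $\eta\leq1/4$. Each of the conditions $\alpha=0$ and $\beta=0$ is one complex linear condition on $f$. Either of them can therefore be met in the plane $V_0$.

If $\ip{\Omega}{T\Omega}\geq1/2$, choose $f$ with $\alpha=0$. The vector $a^\dagger(v)f$ is orthogonal to $\Omega$ and has norm at most $\sqrt2$, and $\|T-\frac12\|\leq\frac12$. So the first inequality in \eqref{eq:small}, with $\Xi=\Omega$, gives $|\beta|/2\leq\eta+\sqrt2/2$, whence $|\beta|\leq2$. If $\ip{\Omega}{T\Omega}<1/2$, choose $f$ with $\beta=0$. The second inequality then gives $|\alpha|\leq2$ in the same way.

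In both cases $\bar\alpha\beta=0$ and $\|\Xi_1\|+\|\Xi_2\|\leq\sqrt2+\sqrt6<4$. Eq.~\eqref{eq:overlap} and Lemma~\ref{lem:low} yield $1/t\leq4\eta$, which proves part (b). \hfill$\square$

\subsection{Measurements that attain the exponents}

\paragraph{Wave packets.}
Choose $d$ of the irreducible subspaces in (ii), all with magnetic quantum number $+1$ and $\ell\leq d$. Let the first two have helicity $+1$ and $-1$. For large $\mu$, put $w=\sqrt\mu$ and $\sigma=s-\ln\mu$, and consider
\[
\gamma_p(s)=(2w/\pi)^{1/4}\exp(ip\sigma-w\sigma^2).
\]
In this state $B$ is normally distributed, with mean $p$ and variance $w$. Gaussian integration in Eq.~\eqref{eq:model} gives
\begin{align*}
&\ip{\gamma_p}{L\gamma_p}=\tfrac12e^{1/(8w)}\Bigl(\mu+\frac{p^2+w+(\ell+\frac12)^2}{\mu}\Bigr),\\
&e^{-K/2}\gamma_\mu=\sqrt q\;\gamma_{\mu-2\pi w},\qquad q=e^{-2\pi\mu+2\pi^2w}.
\end{align*}
Let $u_i$ be the copy of $\gamma_\mu$ in the $i$-th subspace. We have $H=L+B$ and $JHJ=C\leq2L$. So every unit vector $u$ in the span of the $u_i$ satisfies
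\begin{equation}\label{eq:energy}
\|H^{1/2}u\|^2=2\mu+O(\sqrt\mu),\qquad\|H^{1/2}Su\|^2=O(q\mu).
\end{equation}
The antilinear operator $S$ commutes with rotations and duality rotations, so it reverses the magnetic quantum number and the helicity. In particular $\ip{u_i}{Su_k}=0$, while $\ip{Su_i}{Su_k}=q\delta_{ik}$.

\paragraph{Local oscillators.}
It follows that the operators
\[
b_i=\bigl(a(u_i)+a^\dagger(Su_i)\bigr)/\sqrt{1-q}
\]
satisfy $[b_i,b_k]=0$ and $[b_i,b_k^\dagger]=\delta_{ik}$. Their quadratures are fields $a^\dagger(h)+a(h)$ with $h\in\K$. These $d$ oscillators thus form a tensor factor of $\Fock$, and all bounded operators on that factor are local.

The vacuum restricts to a centred Gaussian state with $\langle b_ib_k\rangle=0$ and $\langle b_i^\dagger b_k\rangle=\delta_{ik}\,q/(1-q)$. This is the thermal state
\begin{equation}\label{eq:thermal}
\rho=(1-q)^d\sum_{\mathbf n}q^{|\mathbf n|}\,|\mathbf n\rangle\langle\mathbf n|,\qquad|\mathbf n|=n_1+\dots+n_d .
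\end{equation}
We now construct an orthonormal basis $f_1,\dots,f_d$ of $V$, together with local projections $\Pi_1,\dots,\Pi_d$ that sum to $1$, for which $\varepsilon_0=\max_i\|(1-\Pi_i)f_i\|^2$ is small.

\paragraph{Three or more states.}
Take $f_i=u_i=\sqrt{1-q}\,b_i^\dagger\Omega$. For $i<d$, let $\Pi_i$ project onto the oscillator state $b_i^\dagger|\mathbf 0\rangle$, and let $\Pi_d$ be the remainder. By Eq.~\eqref{eq:thermal}, in the state $f_i$ the oscillators are found in $b_i^\dagger|\mathbf 0\rangle$ with probability $(1-q)^{d+1}$. So $\varepsilon_0\leq(d+1)q$.

\paragraph{Two states.}
Here we can exploit the cancellation that the term $\bar\alpha\beta$ permits in Eq.~\eqref{eq:overlap}. Take
\[
f_1=\frac{u_1+Su_2}{\sqrt{1+q}},\qquad f_2=\frac{u_2-Su_1}{\sqrt{1+q}} .
\]
These are unit vectors of helicity $+1$ and $-1$. They equal $\sqrt{(1-q)/(1+q)}\;Y_i\Omega$, where $Y_1=b_1^\dagger+b_2$ and $Y_2=b_2^\dagger-b_1$. The mixed terms cancel in the product
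\[
Y_1^\dagger Y_2=(b_2^\dagger)^2-b_1^2 .
\]
So $Y_1$ and $Y_2$ map the span of the $|\mathbf n\rangle$ with $|\mathbf n|\leq1$ onto orthogonal subspaces. Let $\Pi_1$ project onto the first of these, and put $\Pi_2=1-\Pi_1$. Only the terms of Eq.~\eqref{eq:thermal} with $|\mathbf n|\geq2$ then contribute to an error. Since $\|Y_i|\mathbf n\rangle\|^2=|\mathbf n|+1$, we get
\[
\varepsilon_0\leq\sum_{n\geq2}(n+1)^2q^n=O(q^2).
\]

\paragraph{Superpositions and energy.}
Group the $f_i$ into spaces $V_j$ of the prescribed dimensions. Let the single Kraus operator $A_j$ of outcome $j$ be the sum of the corresponding $\Pi_i$. The linear map $f\mapsto(A_jf-P_jf)_j$ sends each $f_i$ to a vector of squared norm at most $2\varepsilon_0$. Hence
\[
\sum_j\|A_jf-P_jf\|^2\leq2d\,\varepsilon_0
\]
for every unit vector $f\in V$, which gives $\varepsilon,\delta\leq2d\varepsilon_0$.

For $d=2$, every unit vector of $V$ has the form $(u+Su')/\sqrt{1+q}$, with $u,u'$ unit vectors in the span of $u_1,u_2$. In both cases, therefore, Eq.~\eqref{eq:energy} bounds the mean energy on $V$ by $2\mu+O(\sqrt\mu)$. So $V$ is admissible for a suitable $\mu=E/2-O(\sqrt E)$, and then $q=\exp(-\pi E+O(\sqrt E))$. This proves part (c). \hfill$\square$

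\section{Discussion}\label{sect:discussion}

Sects.~\ref{sect:alt}--\ref{sect:adv} apply Theorem~\ref{thm:exact} to the possible ways out of the paradox. Sect.~\ref{sect:earlier} discusses earlier work, and Sect.~\ref{sect:scope} the scope of the results.

\subsection{Vacuum states and modified postulates}\label{sect:alt}

One may try to attribute the measured value to the field instead of the photon. For the helicity and angular momentum of a band-limited photon, part (c) shows that the field does not have the value either.

The two-step rule of \cite{CC} first correlates the eigenstates with a pointer, and then removes the photon. It is set aside there because it departs from OQM. Part (b) shows that it also conflicts with confinement, and in both steps: reading the pointer after the first step would realize the PP, and the second step empties the modes for all inputs.

\subsection{Quantum non-demolition measurements}

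Part (b) says what it costs to keep the photon with certainty. An outcome that does so on a space of inputs has the same probability $\sum_k\|\chi_{jk}\|^2$ for all of them. An exact non-demolition measurement in a bounded region therefore yields no information about the photon's state. Better non-demolition techniques can reduce the violation, within the limits of Theorem~\ref{thm:rate}, but they cannot remove it.

\subsection{Advanced measurement schemes and Bell tests}\label{sect:adv}

Ancillas, feed-forward, weak couplings, post-selection and decoherence all lead to Kraus operators, so all are covered. For a mixed one-photon state in $\m$ of rank at least two, the support already supplies the two inputs of part (b).

In a Bell test with a band-limited pair, let $\m$ consist of the modes of the distant photon. By part (a), measuring its partner does not give that photon a polarization in the sense of the SPP. The paradox thus reaches a photon that has not been detected at all.

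\subsection{Earlier work}\label{sect:earlier}

Sorkin \cite{Sorkin} and Benincasa \emph{et al.} \cite{BBBD} showed that projecting a field onto a one-particle state permits superluminal signalling. The Reeh--Schlieder theorem implies that no nonzero local effect has probability zero in a state of bounded energy, and that particle number is not a local observable \cite{RS,Redhead}. These results exclude particular operators or exact statistics. Theorem~\ref{thm:exact} allows arbitrary Kraus operators, arbitrary statistics and stray photons, and restricts the states that can be left behind.

Its closest precursor is Knight's theorem that no finite-particle excitation of the vacuum is strictly localized \cite{Knight}. That theorem has been extended to general free Bose fields \cite{DB} and recently to mixed states \cite{RGS}; see also \cite{GS}. Lemma~\ref{lem:vac} is a statement of this kind for selective operations and a subset of the modes, and Theorem~\ref{thm:exact} passes to inputs other than the vacuum.

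Quantitative limits are known for producing single photons \cite{GRS}, and for the trade-off between dark counts and the response to coherent states \cite{FC}. Hayden and Wang \cite{HW} have studied which operational quantities obey Bekenstein's entropy bound $2\pi ER$. Lemma~\ref{lem:low} is an inequality of Bekenstein type (compare \cite{HLM}), and we claim no novelty for it. Our oscillators $b_i$ are the familiar two-mode squeezed ones, used in a related way in \cite{GRS}. To our knowledge, Theorems~\ref{thm:exact} and \ref{thm:rate} are new, and so is the cancellation that doubles the exponent for two states.

\subsection{Scope}\label{sect:scope}

We have assumed that the field is free outside the measurement region, so permanent cavities and media are not covered. Theorem~\ref{thm:rate}(c) concerns optimally shaped wave packets and shows what confinement permits; it is not a design for an apparatus. For $d\geq3$ our lower bound concerns $\varepsilon$, and we have not determined the optimum of $\delta$ alone.

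The unavoidable errors are also very small. For visible light and $R=1$\,cm, one has $ER/\hbar c\approx10^5$. They matter for the SPP, which demands an exact eigenstate, but they give no reason to distrust the statistics of photon experiments.

\section{Conclusion}

The paradox of Cabbolet and Caudano does not depend on the absorption of the photon. No measurement in a bounded region takes all superpositions of two one-photon eigenstates to eigenstates. For band-limited photons, no such measurement does so for even one superposition. The orthodox account of a measurement on a photon is therefore at best an approximation. Its least error is $\exp(-2\pi ER+O(\sqrt{ER}))$ for two states, and $\exp(-\pi ER+O(\sqrt{ER}))$ for any fixed larger number.

\end{document}
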